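# Hole theory versus quantum field theory in strong three-dimensional potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hole theory and quantum field theory can assign different energies to the Dirac vacuum in a static potential. We determine their difference beyond third order in three dimensions, for any mass and any strength of the potential. It is a local quartic term. We also show that, in both theories, the energy beyond third order is bounded by a universal constant times the integral of the fourth power of the potential. The fourth power is optimal, and a corresponding bound holds for the induced charge and current.

## I. Introduction

The Dirac vacuum can be described as a filled sea of negative-energy levels, as in hole theory (HT), or as the ground state of a normal-ordered Hamiltonian, as in quantum field theory (QFT). The two descriptions need not respond in the same way to an external potential. Coutinho, Kiang, Nogami and Tomio [1] derived a closed formula for the exact QFT energy shift. They contrasted it with a one-dimensional bag model in which the HT shift can vanish [2,3], and related the discrepancy to terms that violate the Pauli principle (PP) in intermediate states. Solomon [4] traced the second-order discrepancy to transitions across the lower edge of a truncated sea. He also noted that the QFT shift is nonzero even for a pure gauge potential.

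These comparisons were made in one dimension. In three dimensions the formula of [1] diverges already in second order, and one must ask what remains when the low orders are removed. This remainder is the energy associated with the Wichmann–Kroll polarization [5]. Its lowest term has long been known to contain a finite piece that depends on the regularization [6,7].

The closest rigorous estimate of the remainder is due to Gravejat, Hainzl, Lewin and Séré [8]; see [9] for later developments. They used Pauli–Villars regularization and bounded the remainder by terms of the form $\|F\|_{L^2}^4/m+\|F\|_{L^2}^6/m^2$, where $F$ is the field strength. This bound grows as the sixth power of the coupling and is lost as $m\to0$. For the nonrelativistic Fermi sea, on the other hand, bounds of the semiclassical size are known [10].

The purpose of this paper is to settle the comparison beyond third order in three dimensions. We show that the cutoff can be removed from the remainder in both theories, and that the two limits differ exactly by the local term in Eq. (17). We then show that both are bounded by a universal constant times the integral of the fourth power of the potential, Eq. (29). This follows from a stronger bound on the induced charge and current, Eq. (27). The potential may be supercritical and the mass may be zero. To our knowledge these nonperturbative results are new.

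In Section II we specify the model and work out its HT version. In Section III we do the same for QFT and obtain the difference. In Section IV we derive the bounds and show that their order is optimal. Section V contains a discussion. An estimate of the fourth-order loop is proved in the Appendix.

## II. The hole theory

We consider, on $L^2(\mathbb R^3,\mathbb C^4)$,

$$H=H_0+W,\qquad H_0=\boldsymbol\alpha\cdot\mathbf p+\beta m,\qquad W=V-\boldsymbol\alpha\cdot\mathbf A, \tag{1}$$

with $m\ge0$ and $|W|=|V|+|\mathbf A|$. The potentials are real. Until the end of Section IV they are smooth and of compact support, but of arbitrary size. For nonreal $z$ we put

$$G=(H_0-z)^{-1},\qquad G_W=(H-z)^{-1},\qquad K=WG. \tag{2}$$

Unless stated otherwise, $z=i\omega$ with $\omega>0$, and $\kappa=(\omega^2+m^2)^{1/2}$.

We write $\|\cdot\|_r$ for the Schatten norm and $\|\cdot\|$ for the operator norm. Constants denoted by $C$ depend neither on $m$ nor on the potentials. Those implied by $O(\cdot)$ may depend on them. The Kato–Seiler–Simon inequality [11] states that $\|f(\mathbf x)g(\mathbf p)\|_r\le C\|f\|_{L^r}\|g\|_{L^r}$ for $r\ge2$. It gives

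$$\|K\|_r^r\le C\kappa^{3-r}\int|W|^r\qquad(r>3). \tag{3}$$

Charge conjugation is an antiunitary map that reverses $H_0$ and leaves $W$ unchanged. It therefore sends $G(i\omega)$ to $-G(i\omega)$. A trace of $n$ factors $WG$ is thus real for even $n$ and imaginary for odd $n$, which is Furry's theorem.

Let $\lambda_j$ be the eigenvalues of $K$. The logarithm of the regularized determinant [11] is

$$D(z)=\ln{\det}_4(1+K)=\sum_j\Big[\ln(1+\lambda_j)-\lambda_j+\tfrac12\lambda_j^2-\tfrac13\lambda_j^3\Big]. \tag{4}$$

Since $H$ is self-adjoint, the determinant has no zeros off the real axis. We choose the branches that vanish at $\pm i\infty$, so that $D(\bar z)=\overline{D(z)}$. Differentiation with respect to $z$, and along $W+tw$, gives

$$\partial_zD=-{\rm tr}\,(G_WK^4),\qquad \partial_tD\big|_{t=0}=-{\rm tr}\,(wG_WK^3). \tag{5}$$

We shall find that the HT energy beyond third order is

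$$R(W)=-\frac1\pi\int_0^\infty{\rm Re}\,D(i\omega)\,d\omega. \tag{6}$$

Let us first check that this integral converges. The real part of the summand in (4) is at most $C|\lambda_j|^{7/2}(1+\ln_+|1+\lambda_j|^{-1})$ in modulus. From $(1+K)^{-1}=1-WG_W$ we have $|1+\lambda_j|^{-1}\le1+\|W\|/\omega$. Weyl's inequality $\sum|\lambda_j|^r\le\|K\|_r^r$ and (3) then yield

$$|{\rm Re}\,D(i\omega)|\le C\,\omega^{-1/2}\ln\Big(2+\frac{\|W\|}{\omega}\Big)\int|W|^{7/2}. \tag{7}$$

For large $\omega$ we need the loops for a constant $W$. The determinant of the $4\times4$ matrix $H_0+tW-i\omega$ is $[(\mathbf p-t\mathbf A)^2+m^2+(\omega+itV)^2]^2$. Consider the coefficient of $t^n$ in its logarithm, with $n\ge4$. The terms that contain $\mathbf A$ are $\mathbf p$-derivatives of functions of order $|\mathbf p|^{1-n}$, and they integrate to zero. The remaining term gives

$$\frac{(-1)^{n+1}}{n}\int\frac{d^3p}{(2\pi)^3}\,{\rm tr}_{\mathbb C^4}(WG)^n=-\frac{(iV)^n}{3\pi\,n!}\,\partial_\omega^n\kappa^3 . \tag{8}$$

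The right side vanishes if $m=0$. In general $\partial_\omega^4\kappa^3=9m^4/\kappa^5$. For a smooth $W$ of compact support we show in the Appendix that, uniformly in $m$,

$${\rm tr}\,K^4=\frac{m^4}{2\pi\kappa^5}\int V^4+O(\kappa^{-2}). \tag{9}$$

When $\kappa\ge2\|W\|$, the power series for $D$ converges and $|D+\frac14{\rm tr}K^4|\le C\|K\|_5^5=O(\kappa^{-2})$. Hence (6) converges absolutely.

We shall also use the following limit. If matrix functions $g_j^\Lambda$ tend to $g_j$ in $L^n(\mathbb R^3)$ as $\Lambda\to\infty$, with $n\ge4$, then

$$\Lambda^{-3}\,{\rm tr}\prod_{j=1}^nWg_j^\Lambda(\mathbf p/\Lambda)\to\int\frac{d^3x\,d^3p}{(2\pi)^3}\,{\rm tr}_{\mathbb C^4}\prod_{j=1}^nW(\mathbf x)g_j(\mathbf p). \tag{10}$$

Both sides are bounded multilinear forms on $L^n$, uniformly in $\Lambda$, by the Kato–Seiler–Simon and Hölder inequalities. It is therefore enough to take fixed smooth $g_j$ of compact support. Their kernels concentrate on the diagonal, and (10) follows.

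In HT one adds up the negative levels of $H$ itself. We weight a level $\eta<0$ by $f(\eta/\Lambda)$, where $f$ is any smooth real function of compact support that equals 1 near zero. The energy shift is formally ${\rm tr}[F_\Lambda(H)-F_\Lambda(H_0)]$, with $F_\Lambda(\eta)=\min(\eta,0)f(\eta/\Lambda)$. We subtract the first three orders in $W$ before taking the trace, and call the result $R_\Lambda(W)$.

To evaluate it we use an almost analytic extension [12],

$$\tilde f(x+iy)=\chi(y)\sum_{k\le6}f^{(k)}(x)(iy)^k/k! .$$

Here $\chi$ is real, even, smooth, of compact support and equal to 1 near zero. Then $\bar\partial\tilde f=O(|y|^6)$ and $\tilde f(iy)=\chi(y)$. The Cauchy–Pompeiu formula in the left half-plane reads

$$F_\Lambda(H)=-\frac1{2\pi}\int_{-\infty}^\infty i\omega\,\chi(\omega/\Lambda)\,G_W(i\omega)\,d\omega+\frac{\Lambda^2}\pi\int_{{\rm Re}\,\zeta<0}\zeta\,\bar\partial\tilde f(\zeta)\,G_W(\Lambda\zeta)\,d^2\zeta. \tag{11}$$

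Removing the orders zero to three replaces $G_W$ by $G_WK^4$.

By Hardy's inequality $\|K(i\omega)\|$ stays bounded as $\omega\to0$. Hence $\|\omega G_WK^4\|_1\le\|K\|^{1/2}\|K\|_{7/2}^{7/2}=O(\omega^{-1/2})$. The first integral in (11) therefore converges in trace norm, and $\omega D(i\omega)\to0$ as $\omega\to0$. By (5) and an integration by parts, its trace is

$$-\frac1\pi\int_0^\infty\partial_\omega[\omega\chi(\omega/\Lambda)]\,{\rm Re}\,D(i\omega)\,d\omega .$$

This tends to $R(W)$ by dominated convergence.

In the second integral $\Lambda^2\|G_WK^4\|_1=O(|{\rm Im}\,\zeta|^{-5})$ uniformly for large $\Lambda$, so we may pass to the limit at fixed $\zeta$. We write $G_WK^4=GK^4-G_WK^5$. The last term contributes $O(\Lambda^{-1})$. By (10), $\Lambda^2{\rm tr}(GK^4)$ tends to

$$\frac14\,\partial_\zeta\int\frac{d^3x\,d^3p}{(2\pi)^3}\,{\rm tr}_{\mathbb C^4}\big[W(\boldsymbol\alpha\cdot\mathbf p-\zeta)^{-1}\big]^4 .$$

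This vanishes by (8) with $m=0$ and analyticity in $\zeta$. We thus obtain

$$\lim_{\Lambda\to\infty}R_\Lambda(W)=R(W). \tag{12}$$

The limit does not depend on $f$.

## III. Quantum field theory

Let $\phi_n$ and $\psi_n$ be the eigenfunctions of $H_0$ and $H$. Let $\eta_i$ and $-\bar\eta_j$ be the positive and negative eigenvalues of $H$. The exact QFT shift found in [1], Eq. (20) there, is

$$\Delta{\cal E}=-\sum_{i,j}\big(\eta_i|\langle\psi_i|\phi_{-j}\rangle|^2+\bar\eta_j|\langle\psi_{-j}|\phi_i\rangle|^2\big)=-{\rm tr}\,(P_-H_+P_-+P_+H_-P_+). \tag{13}$$

Here $P_\pm$ are the spectral projections of $H_0$ and $H_\pm=(|H|\pm H)/2$. The second form also applies to a continuous spectrum.

The field operators are built from the unperturbed modes, so we now place the cutoff on these modes. Let $\Pi$ be the projection on $|\mathbf p|\le\Lambda$. We replace $W$ by the trace-class operator $W_\Lambda=\Pi W\Pi$, and attach a suffix $\Lambda$ to the corresponding $H$, $K$, $D$ and $\Delta{\cal E}$. We have

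$$|H_\Lambda|-|H_0|=\frac1\pi\int_0^\infty\big\{i\omega[(H_\Lambda-i\omega)^{-1}-G]+{\rm h.c.}\big\}\,d\omega .$$

The trace norm of the integrand is at most $2\|W_\Lambda G\|_1$, which is bounded near $\omega=0$ because $|\mathbf p|^{-1}$ is locally square integrable. At large $\omega$ the leading term $iW_\Lambda/\omega$ cancels against its adjoint, leaving $O(\omega^{-2})$. The difference is therefore of trace class, and (13) becomes

$$\Delta{\cal E}_\Lambda=-\tfrac12{\rm tr}(|H_\Lambda|-|H_0|)+\tfrac12{\rm tr}(W_\Lambda\,{\rm sgn}H_0).$$

The last trace vanishes by charge conjugation. The trace of the resolvent difference is $-\partial_z\ln\det(1+K_\Lambda)$. We integrate by parts and use Furry's theorem to find

$$\Delta{\cal E}_\Lambda=\frac1{2\pi}\int_0^\infty{\rm tr}K_\Lambda^2\,d\omega-\frac1\pi\int_0^\infty{\rm Re}\,D_\Lambda(i\omega)\,d\omega . \tag{14}$$

There are no boundary terms, since $\ln|\det(1+K_\Lambda)|$ is $O(|\ln\omega|)$ at zero and $O(\omega^{-2})$ at infinity. The first term of (14) is the second-order shift $\Delta{\cal E}^{(2)}_\Lambda$. The first and third orders are absent.

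Let us examine the limit of $\Delta{\cal E}_\Lambda-\Delta{\cal E}^{(2)}_\Lambda$, which we call ${\cal R}(W)$. At fixed $\omega$, $K_\Lambda=\Pi K\Pi$ tends to $K$ in $\|\cdot\|_4$, so ${\rm Re}\,D_\Lambda\to{\rm Re}\,D$. The bound (7) holds for $D_\Lambda$ as well. For $\omega\ge\Omega=2\|W\|$ we also have $D_\Lambda+\frac14{\rm tr}K_\Lambda^4=O(\omega^{-2})$ uniformly in $\Lambda$. By dominated convergence, only the fourth-order term can distinguish ${\cal R}$ from $R$:

$${\cal R}(W)-R(W)=\lim_{\Lambda\to\infty}\frac1{4\pi}\int_\Omega^\infty\big({\rm tr}K_\Lambda^4-{\rm tr}K^4\big)\,d\omega . \tag{15}$$

We put $\omega=\Lambda s$ and note that ${\rm tr}K_\Lambda^4={\rm tr}(K\Pi)^4$. For $s\le1$,

$$\Lambda\,|{\rm tr}K_\Lambda^4-{\rm tr}K^4|\le4\Lambda\|K(1-\Pi)\|_4\|K\|_4^3=O(s^{-3/4}).$$

For $s\ge1$ we have $\Lambda\,{\rm tr}K_\Lambda^4=O(s^{-4})$. By (9), $\int_\Lambda^\infty|{\rm tr}K^4|\,d\omega\to0$, and $\Lambda\,{\rm tr}K^4\to0$ at fixed $s$. We may therefore apply (10) under the integral sign. The result is

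$${\cal R}(W)-R(W)=-\frac1{4\pi^4}\int d^3x\int_0^\infty b\,ds ,$$

where $b$ is the coefficient of $t^4$ in $\int_{|\mathbf p|<1}\ln[(\mathbf p-t\mathbf A)^2+(s+itV)^2]\,d^3p$.

This last integral does not depend on the direction of $\mathbf A$, so we may average over that direction. With $u=\ln(\mathbf p^2+s^2)$ and all integrals over the unit ball,

$$b=\frac{V^4}{24}\,\partial_s^4\!\int u-\frac{V^2\mathbf A^2}{12}\,\partial_s^2\!\int\nabla_p^2u+\frac{|\mathbf A|^4}{120}\int\nabla_p^4u . \tag{16}$$

The integrals are elementary:

$$\partial_s\!\int u=8\pi s\Big(1-s\arctan\frac1s\Big),\qquad\int\nabla_p^2u=\frac{8\pi}{1+s^2},\qquad\int\nabla_p^4u=-\frac{16\pi(1+5s^2)}{(1+s^2)^3}.$$

Hence $\partial_s^4\int u$, $\partial_s^2\int\nabla_p^2u$ and $\int\nabla_p^4u$ integrate over $s>0$ to $8\pi^2$, $0$ and $-8\pi^2$. It follows that the limit ${\cal R}$ exists and that

$$\boxed{\;{\cal R}(W)=R(W)-\frac1{12\pi^2}\int V^4\,d^3x+\frac1{60\pi^2}\int|\mathbf A|^4\,d^3x\;} \tag{17}$$

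Equation (17) shows that the entire divergence of the exact formula (13) lies in its second-order term. Beyond third order, HT and QFT differ by a quantity that is local, purely quartic and independent of the mass. Nothing further is added by higher orders, or by levels that cross zero as the potential grows.

## IV. Strong potentials

We next ask how large $R$ and ${\cal R}$ can be. Let $w=v-\boldsymbol\alpha\cdot\mathbf a$ be a second smooth potential of compact support, and put

$$T_W(\omega)=G_WK^3=-G_W+G-GWG+GWGWG,$$

$$I_\varepsilon(w)=\frac1\pi\int_\varepsilon^\infty{\rm Re\,tr}\,[wT_W(\omega)]\,d\omega . \tag{18}$$

By (5), this is the derivative in the direction $w$ of the integral (6) restricted to $\omega>\varepsilon$. We shall show that, uniformly in $\varepsilon$,

$$|I_\varepsilon(w)|\le C\int U^4,\qquad U=|W|+|w| . \tag{19}$$

As in the proof of the Lieb–Thirring inequality [13], we compare the potential at each point with the energy. For integer $n$ let $S_n=\{2^{n-1}<U\le2^n\}$ and $\tau_n=2^{n+1}$. Let $W_n$ and $w_n$ be the restrictions of $W$ and $w$ to $S_n$. At a given $\omega$, let $W_<$ and $w_<$ be the sums of those pieces with $\tau_n\le\omega$, and let $W_>=W-W_<$. Then

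$$\pi I_\varepsilon(w)=\int_\varepsilon^\infty{\rm Re\,tr}[w_<T_W]\,d\omega+\sum_{\tau_n>\varepsilon}\int_\varepsilon^{\tau_n}{\rm Re\,tr}[w_nT_W]\,d\omega . \tag{20}$$

All error terms will be compared with

$$e(\omega)=\omega^3\int\min\big\{(U/\omega)^{7/2},(U/\omega)^{21/5}\big\}\,d^3x .$$

This function changes by at most a constant factor when $\omega$ changes by at most a factor of two. Since $7/2<4<21/5$,

$$\int_0^\infty e(\omega)\,d\omega+\sum_n\tau_ne(\tau_n)\le C\int U^4 . \tag{21}$$

Let us say that an operator $B$ is of *type* $r$ if $\|B\|_r^r\le Ce(\omega)$. If also $\|B\|\le C$, it is of every higher type. By Hölder's inequality, a product of operators of types $r_i$ with $\sum1/r_i=1$ has a trace of modulus at most $Ce(\omega)$.

We write $K=X+Y$, with $X=W_>G$ and $Y=W_<G$. On the set where $W_>\neq0$ we have $U>\omega/4$, and where $W_<\ne0$ we have $U\le\omega/2$. By (3), $X$ is of type $7/2$. Similarly $Y$ is of every type $r\ge21/5$, and $\|Y\|\le1/2$. The same holds for $GW_>$ and $GW_<$.

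For a multiplication operator $M$ with $|M|\le\omega$, the resolvent identity gives

$$MG_W=MG(1+Y)^{-1}-M(1+GW_<)^{-1}GW_>G_W . \tag{22}$$

The last term is of type $7/2$, because $\|M\|\,\|G_W\|\le1$. Its operator norm is at most 3, because the other two terms have norms at most 1 and 2. We draw two conclusions:

(i) $w_<G_W$ is of every type $r\ge21/5$.

(ii) At $\omega=\tau_n$ or $2\tau_n$, the operators $w_nG_W$ and $\tau_n1_{S_n}G_W$ are of every type $r\ge7/2$. Here we have used $\tau_n^3|S_n|\le Ce(\tau_n)$.

Consider the first integral in (20), and expand $K^3=(X+Y)^3$. In a term with one, two or three factors $X$, we give each $X$ the type $7/2$. We give the other factors, including $w_<G_W$, the type $21/5$, $14/3$ or $7$, respectively. These terms are bounded by $Ce(\omega)$.

In the term without $X$ we insert $G_W=G-G_W(X+Y)$. The traces of $w_<G_WXY^3$ and $w_<G_WY^4$ are bounded by $Ce(\omega)$, using the types $28/5$ and $5$ for the factors other than $X$. Thus

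$$\big|{\rm tr}[w_<T_W]-{\rm tr}[w_<GY^3]\big|\le Ce(\omega). \tag{23}$$

The trace that remains cannot be treated by counting powers, which would give a logarithmic divergence. Let $Q_\omega(W_1,\dots,W_4)$ be the average of ${\rm tr}(W_1GW_2GW_3GW_4G)$ over the orderings of four potentials of the form (1). In the Appendix we prove that

$$\int_0^\infty|Q_\omega(W_1,\dots,W_4)|\,d\omega\le C\prod_i\|W_i\|_{L^{r_i}} \tag{24}$$

whenever $1<r_i<\infty$ and $\sum1/r_i=1$. By cyclicity, ${\rm tr}[w_<GY^3]$ is the sum of the terms $Q_\omega(w_{n_1},W_{n_2},W_{n_3},W_{n_4})$ with all $\tau_{n_i}\le\omega$.

Put $b_n=2^{4n}|S_n|$, so that $\sum b_n\le16\int U^4$. The $L^r$ norms of $W_n$ and $w_n$ are at most $2^{n(1-4/r)}b_n^{1/r}$. In (24) we assign the exponent 3 to the largest index, 6 to the smallest, and 4 to the other two. This gives

$$\int_0^\infty\big|{\rm tr}[w_<GY^3]\big|\,d\omega\le C\sum_{n_1,\dots,n_4}2^{-(n_{\max}-n_{\min})/3}\sum_ib_{n_i}\le C\int U^4 .$$

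Together with (21) and (23), this bounds the first integral in (20).

We turn to one term of the sum in (20), and abbreviate $\tau=\tau_n$, $S=S_n$. Here $G_W$ may be singular at small $\omega$, so we integrate before estimating. Introduce the signed measure

$$d\nu=1_{[\varepsilon,\tau]}\,d\omega-c_1\tau\,\delta_\tau-c_2\tau\,\delta_{2\tau},$$

with $c_1$ and $c_2$ fixed by $\int d\nu=\int\omega^2d\nu=0$. These coefficients are bounded independently of $\varepsilon$ and $\tau$. By (ii) and the expansion of $K^3$ used above, the two point masses contribute at most $C\tau e(\tau)$. The term without $X$ is now covered by the types $7/2,\,21/5,\,21/5,\,21/5$. It remains to estimate $\int{\rm Re\,tr}[w_nT_W]\,d\nu$.

Write $\langle B\rangle=\frac12\int[B(\omega)+B(-\omega)]\,d\nu$. Since $T_W(-\omega)=T_W(\omega)^\dagger$, the quantity in question is ${\rm tr}[w_n\langle T_W\rangle]$. Charge conjugation sends $T_W$ to $-T_{-W}$, so this quantity is odd in $W$. The odd part of $\langle T_W\rangle$ is

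$$\tfrac12\langle T_W-T_{-W}\rangle=-\tfrac12h(H_0+W)+\tfrac12h(H_0-W)-\langle GWG\rangle , \tag{25}$$

where

$$h(\eta)=\int\frac{\eta\,d\nu}{\eta^2+\omega^2},\qquad|h(\eta)|\le\frac{C\tau^4}{(\eta^2+\tau^2)^2}.$$

The bound on $h$ holds because $h$ is uniformly bounded and the two moment conditions make it decay as $(\tau/\eta)^5$.

It follows that $\|1_Sh(H)1_S\|_1\le C\|\tau^21_SG_W^2\|_2^2$, with $G_W$ taken at $\omega=\tau$. Two uses of the resolvent identity give

$$\tau^21_SG_W^2=\tau^21_SG^2-(\tau1_SG_W)\,WG\,(\tau G)-(\tau1_SG_W)\,GW\,(\tau G_W).$$

The first term has squared Hilbert–Schmidt norm at most $C\tau^3|S|$. In the other two, the last factor has norm at most 1, and we split $W=W_>+W_<$. By (ii) we can use the types $(14/3,\,7/2)$ for $W_>$ and $(7/2,\,14/3)$ for $W_<$. In both cases the reciprocals add up to $1/2$. Hence $\|1_Sh(H)1_S\|_1\le Ce(\tau)$, and the same holds with $-W$. Since $|w_n|\le\tau$, the first two terms of (25) contribute at most $C\tau e(\tau)$.

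Equation (25) now shows that $1_S\langle GWG\rangle1_S$ is of trace class. To estimate its trace we use the kernel

$$G(\mathbf y)=\frac{e^{-\kappa r}}{4\pi}\Big[\frac{i\boldsymbol\alpha\cdot\hat{\mathbf y}\,(1+\kappa r)}{r^2}+\frac{\beta m+i\omega}{r}\Big],\qquad r=|\mathbf y| . \tag{26}$$

It is continuously differentiable in $\omega$. It satisfies $|G|\le Ce^{-|\omega|r/2}r^{-2}$, and $|\partial_\omega^jG|\le Cr^{j-2}$ for $j=1,2$ and $\omega\ne0$. Taylor's formula in $\omega$ and $\int d\nu=0$ give

$$|\langle G(\mathbf x-\mathbf y)W(\mathbf y)G(\mathbf y-\mathbf x')\rangle|\le C\tau^3|W(\mathbf y)|\,\big(|\mathbf x-\mathbf y|^{-2}+|\mathbf x'-\mathbf y|^{-2}\big).$$

The kernel of $\langle GWG\rangle$ is therefore continuous, and the trace can be computed from its diagonal [14].

For $\mathbf x=\mathbf x'$, the exponential factor gives the alternative bound $C|W(\mathbf y)|\,|\mathbf x-\mathbf y|^{-5}$. The diagonal is thus bounded by the convolution of $|W|$ with $C\min(\tau^3r^{-2},r^{-5})$, a function whose integral is $C\tau^2$. We split $W$ at $\omega=\tau$ and apply the Young and Hölder inequalities:

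$$|{\rm tr}[w_n\langle GWG\rangle]|\le C\tau^3\big(|S|^{5/7}\|W_>\|_{L^{7/2}}+|S|^{16/21}\|W_<\|_{L^{21/5}}\big)\le C\tau e(\tau).$$

Each term of the sum in (20) is therefore at most $C\tau_ne(\tau_n)$. By (21), this proves (19).

As $\varepsilon\to0$, each term of (20) converges. Indeed, $h$ and the kernel above converge pointwise under bounds that do not depend on $\varepsilon$. By dominated convergence $I_\varepsilon(w)$ has a limit. We write it as $\int(\rho v-\mathbf j\cdot\mathbf a)$, where $\rho$ and $\mathbf j$ are the Wichmann–Kroll charge and current densities, with the frequency integral performed last.

Since $I_\varepsilon$ is linear in $w$, we may rescale $w$ to have the same $L^4$ norm as $W$. Then (19) becomes $|I_\varepsilon(w)|\le C\|W\|_{L^4}^3\|w\|_{L^4}$. By duality,

$$\boxed{\;\|\rho\|_{L^{4/3}}+\|\mathbf j\|_{L^{4/3}}\le C\|W\|_{L^4}^3\;} \tag{27}$$

Integrating $I_\varepsilon$ along the segment from $W'$ to $W$, and then letting $\varepsilon\to0$, we obtain

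$$|R(W)-R(W')|\le C\big(\|W\|_{L^4}+\|W'\|_{L^4}\big)^3\|W-W'\|_{L^4}. \tag{28}$$

By (17) the same holds for ${\cal R}$. Both functionals therefore extend uniquely by continuity to all potentials in $L^4$. Equation (17) remains valid there, and

$$\boxed{\;|R(W)|+|{\cal R}(W)|\le C\int|W|^4\,d^3x\qquad\text{for all }m\ge0\;} \tag{29}$$

The right side cannot be replaced by anything of smaller order. For $\mathbf A=0$, Eq. (17) shows that the left side is at least $\int V^4/(12\pi^2)$, for every $V$ and every $m$. Two limits show how this amount is shared between the theories. Since (28) is uniform in $m$ and homogeneous of degree four, it suffices to derive them for smooth $W$ of compact support.

If $m\ge2\|W\|$, the power series for $D$ converges for all $\omega$. Using (9) and $\int_0^\infty m^4\kappa^{-5}d\omega=2/3$, we find

$$\lim_{m\to\infty}R(W)=\frac1{12\pi^2}\int V^4,\qquad\lim_{m\to\infty}{\cal R}(W)=\frac1{60\pi^2}\int|\mathbf A|^4 . \tag{30}$$

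Next fix $m$ and replace $W$ by $tW$, with $t\to\infty$. Put $D_t(\zeta)=t^{-3}D(t\zeta)$, so that

$$t^{-4}R(tW)=-\frac1\pi\int_0^\infty{\rm Re}\,D_t(is)\,ds .$$

For $s\ge2\|W\|$ the power series for $D_t(is)$ converges uniformly in $t$. Each of its terms tends to zero, by (10) and by (8) with $m=0$. By (5) and the Kato–Seiler–Simon inequality, $\partial_\zeta D_t$ is locally bounded in the upper half-plane, uniformly for large $t$. Vitali's theorem then gives $D_t\to0$ throughout that half-plane. Finally, (7), (9) and the estimate following (9) bound ${\rm Re}\,D_t(is)$ by $O(s^{-1/2}\ln(2+1/s))$ for small $s$ and by $O(s^{-2})$ for large $s$, uniformly for $t\ge1$. Hence

$$\lim_{t\to\infty}\frac{R(tW)}{t^4}=0,\qquad\lim_{t\to\infty}\frac{{\cal R}(tW)}{t^4}=-\frac1{12\pi^2}\int V^4+\frac1{60\pi^2}\int|\mathbf A|^4 . \tag{31}$$

For $\mathbf A=0$ the QFT limit is the Thomas–Fermi energy of an ultrarelativistic gas. In HT this term is cancelled exactly.

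## V. Discussion

We compared the HT and QFT energies of the Dirac vacuum in three dimensions, after removing the first three orders. With the cutoff on the unperturbed modes, all intermediate states lie in one closed set and the PP-violating terms cancel. With the cutoff on the perturbed levels, they need not cancel [1,4]. Equation (17) says that their total effect beyond third order is a single local quartic term. The derivative of its electric part is the density $V^3/(3\pi^2)$, the spurious term familiar from third-order calculations [7]. What is added here is that this term gives the whole electrostatic discrepancy beyond third order at any coupling.

The authors of [1] favored QFT, whereas Solomon [4] pointed to its conflict with gauge invariance. Equation (30) provides a test, because an infinitely heavy fermion should not affect the energy. For an electrostatic potential QFT passes this test and HT fails it. For a vector potential HT passes it, and QFT with a spherical momentum cutoff fails it. The combination $R-\int V^4/(12\pi^2)$ passes it in all cases.

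The bound (29) lowers the sixth-power growth of the estimate in [8] to the fourth power. It needs no derivatives of the potential and contains no inverse mass. A Pauli–Villars combination $\sum c_jR(W;m_j)$ obeys it with the constant $C\sum|c_j|$, whatever the masses. The estimate of [8] does cover some slowly decaying potentials of finite field energy that are not in $L^4$.

As an example, for an extended nucleus with $|V|\le{\rm const}\cdot Z\alpha/(r+r_0)$, both remainders are bounded by a constant times $(Z\alpha)^4/r_0$ for every $Z$. A point nucleus is not covered. We have also not determined the best constant in (29). By (30) it is at least $1/(12\pi^2)$.

## Appendix: The fourth-order loop

Here we prove (9) and (24). Let $q_0=e^{-r}/(4\pi r)$ and $q_a=\partial_aq_0$ for $a=1,2,3$. By (26), $G(\mathbf y)$ is $\kappa^2$ times a combination of the functions $q_a(\kappa\mathbf y)$, $a=0,\dots,3$, with uniformly bounded matrix coefficients. Hence $\kappa Q_\omega$ is a finite combination, with bounded coefficients, of forms

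$$B_\kappa[k]=\int d^9y\,k(y)\int d^3x\prod_{i=1}^4f_i(\mathbf x+\mathbf y_i/\kappa),\qquad\mathbf y_4=0 .$$

The $f_i$ are components of the four potentials, in some order, and

$$k(y)=q_a(\mathbf y_1-\mathbf y_2)\,q_b(\mathbf y_2-\mathbf y_3)\,q_c(\mathbf y_3)\,q_d(-\mathbf y_1).$$

Each $q_a$ decays exponentially and has a singularity no worse than $r^{-2}$. It lies in $L^{4/3}$, and a translation by $\mathbf u$ changes it by at most $C|\mathbf u|^{1/4}$ in that norm. Young's inequality for a fourfold convolution gives

$$\int(1+|y|)^2|k|\le C,\qquad\int|k(y+u)-k(y)|\,d^9y\le C|u|^{1/4}. \tag{A1}$$

For smooth $f_i$ of compact support, it follows that $B_\kappa[k]=(\int k)\int\prod f_i+O(\kappa^{-1})$. The leading terms add up to the loop for a constant potential, given by (8). This proves (9).

Now fix a smooth $\theta$ of compact support with integral 1, and put $k_0(y)=\int\theta(\mathbf u)\prod_{i\le3}\theta(\mathbf u+\mathbf y_i)\,d^3u$. Then $\int k_0=1$, and $B_\kappa[k_0]$ is symmetric in the four functions. We split each $k$ into $k_0\int k$ and a kernel of integral zero.

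By the polarized form of (8), the first parts contribute $m^4/(2\pi\kappa^5)$ times $B_\kappa[k_0]$ evaluated on $V_1,\dots,V_4$. By Hölder's inequality this contribution satisfies (24). So does the contribution of the second parts from $\omega\le m$, since $\int_0^md\omega/\kappa\le1$. For $\omega\ge m$ we have $d\omega\le\sqrt2\,d\kappa$. It remains to show that, if $k$ obeys (A1) and $\int k=0$, then

$$\int_0^\infty|B_\kappa[k]|\,\frac{d\kappa}\kappa\le CN,\qquad N=\prod_i\|f_i\|_{L^{r_i}} .$$

By dilation it suffices to prove $\sum_n|B_{2^n}[k]|\le CN$. By density we may take Schwartz functions $f_i$.

We follow the method of shifted square functions [15,16]. Let $\sigma$ be a Schwartz function whose Fourier transform has compact support, and put $\sigma_j(\mathbf x)=2^{3j}\sigma(2^j\mathbf x)$. Proposition C of [16] states that, for $1<r<\infty$,

$$\Big\|\sup_j|(\sigma_j*f)(\cdot+2^{-j}\mathbf u)|\Big\|_{L^r}\le C\ln(2+|\mathbf u|)\,\|f\|_{L^r}. \tag{A2}$$

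If $\hat\sigma$ vanishes near the origin, the same bound holds with the supremum replaced by the $\ell^2$ norm in $j$.

Let $L_j$ multiply the Fourier transform by a smooth function of $2^{-j}\boldsymbol\xi$ that equals 1 for $|\boldsymbol\xi|\le2^j$ and 0 for $|\boldsymbol\xi|\ge2^{j+1}$. For $\xi\in\mathbb R^9$ and $\mathbf z_4=0$, we use $\xi$ for the variable dual to $z=(\mathbf z_1,\mathbf z_2,\mathbf z_3)$ and define

$$\Phi_j(z)=\int d^3x\Big[\prod_i(L_jf_i)(\mathbf x+2^{-j}\mathbf z_i)-\prod_i(L_{j-1}f_i)(\mathbf x+2^{-j}\mathbf z_i)\Big].$$

A telescoping sum gives

$$\sum_n|B_{2^n}[k]|\le\sum_l\sum_j\Big|\int k(y)\,\Phi_j(2^ly)\,d^9y\Big| . \tag{A3}$$

In each factor of $\Phi_j$, write the operator as $L_{j-4}$ plus a part whose multiplier vanishes near the origin. The terms with no such part cancel between the two products. The terms with exactly one combine into products of $(L_j-L_{j-1})f_i$ with three factors $L_{j-4}f$. These integrate to zero, because $3\cdot2^{j-3}<2^{j-1}$.

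Every other term has at least two such parts. We apply the Cauchy–Schwarz inequality in $j$ to these two, take the supremum over $j$ of the other factors, and use Hölder's inequality and (A2). A derivative in $z$ only replaces some $\sigma$ by one of its derivatives. Bounding the logarithms by a small power, we obtain

$$\sum_j\big(|\Phi_j(z)|+|\nabla\Phi_j(z)|\big)\le CN(1+|z|)^{1/16}. \tag{A4}$$

For $l\le0$ we use $\int k=0$ to subtract $\Phi_j(0)$ in (A3). By (A1) and (A4), the sum over $j$ is at most $CN2^l$.

For $l>0$ we note that the Fourier transform of $\Phi_j$ vanishes for $|\xi|<1/6$. Indeed, all four momenta are then smaller than $2^{j-1}$, and the two products agree. Choose a Schwartz function $\vartheta$ on $\mathbb R^9$ with integral 1 whose Fourier transform is supported in that ball, and put $\vartheta_l(y)=2^{9l}\vartheta(2^ly)$. We may then replace $k$ in (A3) by $k_l=k-k*\vartheta_l$. By (A1), $\int|k_l|\le C2^{-l/4}$ and $\int(1+|y|)|k_l|\le C$. By (A4) and the Cauchy–Schwarz inequality, the sum over $j$ is at most $CN2^{l/16-l/8}$.

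Both bounds are summable in $l$, which proves (24).
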